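\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\ket}{|0\rangle}
\newcommand{\bra}{\langle 0|}
\newcommand{\com}[1]{[\![#1]\!]}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}

\title{Explicit Formulae for Noncommutative Deformations of
Homogeneous K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Karabegov's star product with separation of variables on an
arbitrary homogeneous K\"ahler manifold, to all orders in the
noncommutative parameter. This extends the known formulae for
$\mathbb CP^N$, $\mathbb CH^N$ and orbits of semisimple groups. On a
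homogeneous bounded domain with any homogeneous K\"ahler metric, the
result is a finite product of Gamma function series and Gaussian
factors. On polynomials it depends rationally on the parameter.
\end{abstract}

\section{Introduction}

A deformation quantization \cite{BFFLS} replaces the product of functions
by a formal power series in $\hbar$ of bidifferential operators. A
K\"ahler manifold has a canonical one, the star product with separation
of variables of Karabegov \cite{K96}. There are universal expansions of
this and related products in terms of graphs or iterated operators
\cite{Gam,K11,Xu}. They involve all derivatives of the K\"ahler
potential, and summing them on a given manifold is a separate problem.

Sako, Suzuki and Umetsu \cite{SSU} gave explicit formulae for
$\mathbb CP^N$ and $\mathbb CH^N$; see also \cite{BBEW}. Grassmannians
and other symmetric spaces are treated in \cite{CGR,Schi,HS,OS}. The most
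general explicit results known to us concern semisimple groups. Alekseev
and Lachowska \cite{AL} expressed the star product on a semisimple
coadjoint orbit by the inverse Shapovalov form. Schmitt \cite{Schm} wrote
out this inverse by a method of Ostapenko \cite{Ost}, and Mudrov
\cite{Mud} gave a formula in terms of the extremal projector. These
results do not reach the non-symmetric homogeneous bounded domains, or
the bundles over them. On such domains Berezin quantization exists
\cite{LM}, a twist of Wick type is determined by Fedosov's recursion
\cite{ESW}, and there are explicit products without separation of
variables \cite{BG}.

Our purpose is to give the star product with separation of variables on
\emph{every} homogeneous K\"ahler manifold (Theorem \ref{main}). For a
homogeneous bounded domain of rank $r$ it takes the closed form
\[
 F_1W_1F_2W_2\cdots F_rW_r\,(W_1W_2\cdots W_r)^{-1},
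\]
where $F_k$ is a series of quotients of Gamma functions and $W_k$ is a
Gaussian in invariant vector fields (Theorem \ref{domain}). It follows
that the product of two polynomials on such a domain is a rational
function of $\hbar$ (Theorem \ref{rational}). Results of this kind were
known for symmetric domains \cite{CGR} and semisimple orbits \cite{Schm}.

We use several earlier ideas. The description of a star product by an
invariant element of a tensor product of two modules is that of
\cite{AL}, and quantum momentum maps for these products are studied in
\cite{MN}. Our two reduction formulae are modelled on the splitting off
of a Weil representation and on Mackey's little group method. The
structure theory is due to Piatetski-Shapiro, Vinberg, Gindikin,
Dorfmeister and Nakajima \cite{PS,VGPS,DN}.

Section \ref{review} recalls Karabegov's theorem. In Section \ref{fock}
we describe the star product in a Fock representation and derive the first
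reduction formula. Bounded domains are treated in Section \ref{dom}.
Section \ref{red} recalls the known formula for reductive groups, and
Section \ref{gen} settles the general case. Section \ref{sum} contains
some comments, and an example is worked out in the Appendix.

\section{Review of star products with separation of variables}
\label{review}

Let $M$ be a complex manifold of dimension $N$ with complex structure
$J$. We consider forms
\[
 \omega=\omega_0+\hbar\omega_1
 =i\,\partial_k\partial_{\bar l}\Phi\;dz^k\wedge d\bar z^l ,
\]
where $\omega_0,\omega_1$ are closed real $(1,1)$-forms and $\omega_0$ is
nondegenerate. Repeated indices are summed.

\begin{defn}
A star product is an associative product
$f*g=fg+\sum_{n\ge1}\hbar^nC_n(f,g)$ on $C^\infty(M)[[\hbar]]$ with unit
$1$, in which the $C_n$ are bidifferential operators. It has separation
of variables if $a*f=af$ and $f*b=fb$ for all local holomorphic $a$ and
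antiholomorphic $b$.
\end{defn}

\begin{thm}[Karabegov \cite{K96}]\label{kar}
There is a unique star product with separation of variables such that,
for every local potential $\Phi$,
\begin{equation}\label{LR}
 \partial_k\Phi*g=(\partial_k\Phi+\hbar\partial_k)g,\qquad
 f*\partial_{\bar k}\Phi=(\partial_{\bar k}\Phi+\hbar\partial_{\bar k})f .
\end{equation}
The operator $C_n(f,g)$ contains only antiholomorphic derivatives of $f$
and holomorphic derivatives of $g$. Its coefficients are universal
polynomials in the inverse matrix of $\omega_0$ and the derivatives of
the coefficients of $\omega_0,\omega_1$.
\end{thm}

The star product of a K\"ahler manifold, as in \cite{SSU}, is the case
$\omega_1=0$. A term $\omega_1$ will be produced by our reductions. By
uniqueness, $*$ is invariant under biholomorphisms preserving $\omega$,
and $\overline{f*g}=\bar g*\bar f$.

\section{Fock representation}\label{fock}

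Let a Lie group $G$ act transitively on $M$, preserving $J$ and $\omega$.
Fix $o\in M$ and coordinates with $z(o)=0$. Lie algebras are
complexified; statements about compactness, groups and real eigenvalues
refer to their real forms. We put $X^*=-\bar X$. An element $X\in\mf g$
generates a vector field $\xi_X=\xi'_X+\xi''_X$, with $\xi'_X$
holomorphic and $\xi''_X$ antiholomorphic. Define
\begin{gather*}
 \mf p=\{X\mid\xi''_X(o)=0\},\qquad \mf l=\mf p\cap\bar{\mf p},\\
 \kappa(X,X')=-\frac i\hbar\,\omega(\xi_X,\xi_{X'})(o),\qquad
 \kappa=\frac c\hbar+c_1 .
\end{gather*}
Then $\mf p$ is a subalgebra with $\mf p+\bar{\mf p}=\mf g$. The form
$\kappa$ is a $2$-cocycle which is imaginary on real elements and
vanishes on $\mf p\times\mf p$, and $\ker c=\mf l$. We call a triple
$(\mf g,\mf p,\kappa)$ with these properties a \emph{datum}. Every datum
comes from a local homogeneous space, which suffices for what follows. We
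often use the cocycle identity in the form
\begin{equation}\label{coc}
 (s+s')\,\kappa(X,X')=\kappa(H,[X,X'])
 \quad\text{if } [H,X]=sX,\ [H,X']=s'X' .
\end{equation}

Define $\mu_X$ near $o$ by $d\mu_X=-i\omega(\xi_X,\cdot)$ and
$\mu_X(o)=0$. Then $\mu_X-\xi'_X\Phi$ is holomorphic and
$\mu_X+\xi''_X\Phi$ is antiholomorphic, so (\ref{LR}) gives
\begin{equation}\label{mu}
 \mu_X*g=(\mu_X+\hbar\xi'_X)g,\qquad f*\mu_X=(\mu_X-\hbar\xi''_X)f .
\end{equation}
Let $V$ be the span of the functionals $g\mapsto\partial^\alpha g(o)$
(kets), and $\bar V$ the span of the functionals
$f\mapsto\bar\partial^\alpha f(o)$ (bras). Evaluation at $o$ is written
$\ket$ or $\bra$. We let $X$ act on $u\in V((\hbar))$ and
$u'\in\bar V((\hbar))$ by
\begin{equation}\label{act}
 (Xu)(g)=u(\mu_X*g)/\hbar,\qquad (u'X)(f)=u'(f*\mu_X)/\hbar .
\end{equation}
By (\ref{mu}),
\[
 \mu_{X'}*\mu_X-\mu_X*\mu_{X'}=\hbar\,\xi_{X'}\mu_X
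 =\hbar\mu_{[X,X']}+\hbar^2\kappa(X,X').
\]
Hence, writing $\com{\ ,\ }$ for the commutator of operators, we have on
both spaces
\begin{equation}\label{rel}
 \com{X,X'}=[X,X']+\kappa(X,X') .
\end{equation}
Complex conjugation takes $Xu$ to $\bar uX^*$.

We have $\bar{\mf p}\ket=0$. For $X\in\mf p$, the Taylor series of
$\mu_X$ and of the coefficients of $\xi''_X$ vanish at $\bar z=0$, so $X$
acts on kets as the transpose of $\xi_X$. Thus for $P\in U(\mf p)$ the
ket $P\ket$ is the left invariant operator $P$ at the unit of $G$.
Therefore $V=U(\mf p)/U(\mf p)\mf l$. By the Poincar\'e--Birkhoff--Witt
theorem, $V[\hbar^{-1}]$ is the module generated by $\ket$ subject only
to (\ref{rel}) and $\bar{\mf p}\ket=0$.

Let $I\in(V\otimes\bar V)[[\hbar]]$ be the functional
$g\otimes f\mapsto(f*g)(o)$. By invariance it determines the star
product. Namely, if functions are lifted to $G$ and $P_j,Q_j\in U(\mf p)$,
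then
\begin{equation}\label{Istar}
 I=\sum_j\hbar^{n_j}P_j\ket\bra Q_j^*
 \quad\Longrightarrow\quad
 f*g=\sum_j\hbar^{n_j}(\bar Q_jf)(P_jg).
\end{equation}
Put $\bra u=u(1)$ for a ket $u$, so that $\bra Xu=0$ for $X\in\mf p$.
The identities $(f*\mu_X)*g=f*(\mu_X*g)$ and $f*1=f$ become
\begin{equation}\label{Icomm}
 XI=IX,\qquad \bra I=\bra .
\end{equation}

We say that an operator $T$ has \emph{symbol} $t(z)$ if $\hbar T$
preserves $V[[\hbar]]$ and equals, modulo $\hbar$, the transpose of
multiplication by $t(z)$. The symbol of $X$ is $\mu_X$ at
$\bar z=\hbar=0$. Since $\omega_0$ is nondegenerate, the symbols of a
basis of $\bar{\mf p}$ modulo $\mf l$ are formal coordinates at $o$.

Let $\mf r$ be an abelian ideal with $\kappa(\mf r,\mf r)=0$. The
operators $\hbar U$, $U\in\mf r$, commute. They are locally nilpotent
modulo $\hbar$, because the symbols vanish at $o$. Hence every formal
power series in $\hbar$ and these operators acts on $V[[\hbar]]$ and
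$\bar V[[\hbar]]$. Let $\mathcal A$ be the algebra generated by such
series, $\mf g$ and $\hbar^{-1}$. By continuity, $I$ commutes with
$\mathcal A$.

\begin{prop}\label{crit}
Let the symbols of $T_1,\dots,T_N\in\mathcal A$ be formal coordinates at
$o$. Then $I$ is the only element of $(V\otimes\bar V)[[\hbar]]$ with
$\bra T^\alpha I=\bra T^\alpha$ for all
$T^\alpha=T_1^{\alpha_1}\cdots T_N^{\alpha_N}$.
\end{prop}

\begin{proof}
The element $I$ is a solution by (\ref{Icomm}). Apply
$\bra(\hbar T)^\alpha$ to the difference of two solutions. The ket part
of its lowest coefficient in $\hbar$ annihilates all monomials in the
coordinates, so that coefficient is zero.
\end{proof}

In particular, $I=I_1\otimes I_2$ for a direct sum of two data.

We shall compare different data by \emph{substitutions}. Let
$(\mf g',\mf p',\kappa')$ be a second datum, with element $I'$. Let
$\theta:\mf g'\to\mathcal A$ be a linear map such that
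\begin{itemize}
\item[(S1)] $\theta(X^*)=\theta(X)^*$, and for $X\in\mf p'$ the operator
$\theta(X)$ lies in $\mf p\mathcal A$ and preserves $V[[\hbar]]$;
\item[(S2)] $\com{\theta(X),\theta(X')}=\theta([X,X'])+\kappa'(X,X')$ on a
$\theta$-stable space of kets containing $\ket$.
\end{itemize}
Then $\theta(\bar{\mf p}')\ket=0$, so $P\ket\mapsto\theta(P)\ket$ is a
well defined module map. Its conjugate is a module map for bras. By (S1)
the map
\begin{equation}\label{Theta}
 \Theta\big(P\ket\bra Q^*\big)=\theta(P)\ket\bra\theta(Q)^*,
 \qquad P,Q\in U(\mf p'),
\end{equation}
extends to power series in $\hbar$, and (\ref{Icomm}) gives
\begin{equation}\label{Tcomm}
 \theta(X)\Theta(I')=\Theta(I')\theta(X),\qquad \bra\Theta(I')=\bra .
\end{equation}

We now derive the first reduction formula. Assume the following.
\begin{itemize}
\item[(H)] $\mf g=\mf g'\oplus\mf w$ is a real $\mathbb Z_2$-grading with
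$\mf l,\mf r\subset\mf g'$, $\kappa(\mf g',\mf w)=0$,
$[\mf w,\mf w]\subset\mf r$ and $[\mf r,\mf w]=0$. Moreover
$\mf p=\mf p'\oplus\mf w^+$ is graded and $[\mf w^+,\mf w^+]=0$.
\end{itemize}
Then $\mf w=\mf w^+\oplus\mf w^-$ with $\mf w^-=\overline{\mf w^+}$, and
subscripts $\pm$ denote the two components. Take a basis $Y_a$ of
$\mf w^+$ and put $R_{ab}=\com{Y_a^*,Y_b}$. These entries commute with
each other and with $\mf w$. The constant term of $\hbar R$ is the
invertible matrix $c(Y_a^*,Y_b)$, so $R$ has an inverse $(R^{ab})$ of
order $\hbar$ with entries in $\mathcal A$. For $X,X'\in\mf g'$ define
\begin{align}
 \theta(X)&=X+\tfrac12R^{ab}
   \big(Y_a[X,Y_b^*]_+-[X,Y_a]_-Y_b^*\big),\label{theta}\\
 \kappa'(X,X')&=\kappa(X,X')-\tfrac12\tr\,[X,X']_{++}.\label{shift}
\end{align}
Here $X_{++}$, $X_{+-}:\mf w^-\to\mf w^+$ and $X_{-+}:\mf w^+\to\mf w^-$
are blocks of $\ad X|_{\mf w}$. We have
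\begin{equation}\label{tate}
 -\tr\,[X,X']_{++}=\tr(X_{-+}X'_{+-})-\tr(X'_{-+}X_{+-}).
\end{equation}
This is imaginary on real elements and vanishes on $\mf p'\times\mf p'$,
so $(\mf g',\mf p',\kappa')$ is a datum. Condition (S1) is read off from
(\ref{theta}), because $X_{-+}=0$ for $X\in\mf p'$.

Let us check (S2). By the Jacobi identity, both
$\com{Y_a^*,[X,Y_b^*]_+}$ and $\com{[X,Y_a]_-,Y_b}$ are symmetric in
$a,b$. It follows that
\begin{equation}\label{thetaY}
 \com{\theta(X),Y_a}=[X,Y_a]_+,\qquad
 \com{\theta(X),Y_a^*}=[X,Y_a^*]_- .
\end{equation}
So $\theta(X)$ preserves the space $\mathcal N$ of kets annihilated by
$\mf w^-$. Consider
\[
 \Pi=\sum_{n\ge0}\frac{(-1)^n}{n!}\,Y_{a_1}\cdots Y_{a_n}
 R^{a_1b_1}\cdots R^{a_nb_n}Y^*_{b_1}\cdots Y^*_{b_n}.
\]
This converges on every ket, since the operators $R^{ab}Y_b^*$ commute,
preserve $V[[\hbar]]$ and are locally nilpotent modulo $\hbar$. It
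satisfies $\Pi Y_a=0$, and $\Pi=1$ on $\mathcal N$. Hence
$\theta(X)=\Pi X$ on $\mathcal N$, and for $u\in\mathcal N$
\begin{align*}
 \theta(X)\theta(X')u-\Pi XX'u
 &=\tfrac12\,\Pi XY_a[X',Y_b^*]_+R^{ab}u\\
 &=\tfrac12\com{X_{-+}Y_a,\,X'_{+-}Y_b^*}R^{ab}u\\
 &=\tfrac12\com{X_{-+}X'_{+-}Y_b^*,\,Y_a}R^{ab}u
 =\tfrac12\tr(X_{-+}X'_{+-})\,u .
\end{align*}
Antisymmetrizing and using (\ref{tate}), we get (S2).

Now define
\begin{equation}\label{gauss}
 \mathcal G_{\mf w}(I')=\sum_{n\ge0}\frac1{n!}\,
 Y_{a_1}\cdots Y_{a_n}R^{a_1b_1}\cdots R^{a_nb_n}\,
 \Theta(I')\,Y^*_{b_1}\cdots Y^*_{b_n}.
\end{equation}
The $n$-th term is of order $\hbar^n$. Since $Y_a^*\Theta(I')=0$, the sum
commutes with each $Y_a^*$. Let $T$ be a product of operators
$\theta(X)$. By (\ref{thetaY}), $\bra T$ annihilates the terms with
$n>0$. Thus (\ref{Tcomm}) gives
\[
 \bra TY^{*\beta}\mathcal G_{\mf w}(I')
 =\bra T\,\Theta(I')Y^{*\beta}=\bra TY^{*\beta}.
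\]
For $X\in\bar{\mf p}'$, the symbols of $\theta(X)$ and $X$ differ by terms
of second order in $z$. So Proposition \ref{crit} applies to the
$\theta(X)$, with $X$ in a basis of $\bar{\mf p}'$ modulo $\mf l$,
followed by the $Y_a^*$. This proves the next proposition.

\begin{prop}\label{first}
Under {\rm(H)}, $I=\mathcal G_{\mf w}(I')$, where $I'$ belongs to
$(\mf g',\mf p',\kappa')$ with $\kappa'$ given by {\rm(\ref{shift})}.
\end{prop}

Condition (H) holds with $\mf w=\mf g_{1/2}$ and $\mf r=\mf g_1$ in the
following situation.
\begin{itemize}
\item[(H$'$)] $\mf g=\mf g_0\oplus\mf g_{1/2}\oplus\mf g_1$ is the
eigenspace decomposition of $\ad A$ for a real $A$, with
$\mf l\subset\mf g_0$ and $\mf p\cap\mf g_1=0$. There is a real
$E\in\mf g_1$ with $K=-A+iE\in\mf p$.
\end{itemize}
Indeed, $\mf w$ is the eigenspace of $\ad K$ for $-1/2$, and
$\mf g_0\oplus\mf g_1$ is the sum of the other eigenspaces. So $\mf p$ is
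graded, and $[\mf w^+,\mf w^+]\subset\mf p\cap\mf g_1=0$. By (\ref{coc}),
$\kappa(\mf g_1,\mf w+\mf g_1)=0$. Then $\kappa(K,\mf w^+)=0$ and its
conjugate give $\kappa(A,\mf w)=0$, and (\ref{coc}) gives
$\kappa(\mf g_0,\mf w)=0$.

\section{Star product with separation of variables on homogeneous bounded
domains}\label{dom}

A bounded domain with a homogeneous K\"ahler metric has a simply
transitive split solvable group $S$ of holomorphic isometries
\cite{Dor,DN}. The Lie algebra of a split solvable group acting simply
transitively on a bounded domain has the following structure \cite{PS}.
There is an abelian subalgebra $\mf a$, with real basis $A_1,\dots,A_r$
and dual basis $\alpha_k$, whose root space decomposition is
\begin{equation}\label{roots}
\begin{split}
 \mf s&=\mf a\oplus\bigoplus_k(\mathbb CE_k\oplus\mf w_k),\\
 \mf w_k&=\mf s_{\alpha_k/2}\oplus\bigoplus_{l>k}
 \big(\mf s_{(\alpha_k-\alpha_l)/2}\oplus\mf s_{(\alpha_k+\alpha_l)/2}\big).
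\end{split}
\end{equation}
Here $E_k=JA_k$ spans $\mf s_{\alpha_k}$, and $J$ preserves
$\mf s_{\alpha_k/2}$. It maps $\mf s_{(\alpha_k-\alpha_l)/2}$ onto
$\mf s_{(\alpha_k+\alpha_l)/2}$ by $JT=[T,E_l]$. Let $d_{kl}$ be the
dimension of these two spaces.

In this case $\mf l=0$ and $\mf p$ is $\mf q=\{X-iJX\}$. We allow any
datum $(\mf s,\mf q,\kappa)$ with $\omega_0$ positive. The indices $k,l$
are not summed. Put
\begin{equation}\label{nu}
 K_k=-A_k+iE_k,\qquad
 \nu_k=\kappa(K_k^*,K_k)-\frac12\sum_{j<k}d_{jk}.
\end{equation}
When $\omega_1=0$ we have $\kappa(K_k^*,K_k)=\gamma_k/\hbar$, where
$\gamma_k=c(K_k^*,K_k)>0$.

By (\ref{roots}), $[\mf w_k,\mf w_k]\subset\mathbb CE_k$ and
$[K_k^*,K_k]=K_k+K_k^*=2iE_k$. For $Y,Y'\in\mf w_k\cap\mf q$, identity
(\ref{coc}) gives
\begin{equation}\label{YY}
 \kappa(Y^*,Y')=\kappa(K_k^*,[Y^*,Y']).
\end{equation}
Hence the Hermitian form $[Y^*,Y']/2iE_k$ is positive. We choose a basis
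$Y_{ka}$ of $\mf w_k\cap\mf q$ with
$[Y_{ka}^*,Y_{kb}]=2i\delta_{ab}E_k$, each member of which is of one of
two kinds:
\begin{itemize}
\item $Y_{ka}=T-iJT$ with $T$ real in some
$\mf s_{(\alpha_k-\alpha_l)/2}$, and then we set $\epsilon_{ka}=1$;
\item $Y_{ka}\in\mf s_{\alpha_k/2}$, and then we set $\epsilon_{ka}=0$.
\end{itemize}
This is possible because, by (\ref{roots}), the subspaces in question are
orthogonal and the form is real on vectors of the first kind.

We need the functions
\begin{equation}\label{Gam}
 \Gamma_n(\nu;x,y)=
 \frac{\Gamma(\nu)\,\Gamma(\nu+x+y-n)}{\Gamma(\nu+x)\,\Gamma(\nu+y)}
 =\prod_{j=1}^n\frac1{\nu+x+y-j}\;
 \sum_{m\ge0}\frac{(-x)_m(-y)_m}{m!\,(\nu)_m},
\end{equation}
where $(x)_m=x(x+1)\cdots(x+m-1)$. The last expression defines $\Gamma_n$
as an element of $\nu^{-n}\mathbb C[x,y][[\nu^{-1}]]$. It satisfies
$\Gamma_0(\nu;0,y)=1$ and
\begin{equation}\label{fe}
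 (\nu+x)\,\Gamma_n(\nu;x+1,y)=\Gamma_{n-1}(\nu;x,y),\qquad
 \Gamma_{-1}:=(\nu+x+y)\Gamma_0 .
\end{equation}
It suffices to check this for $x\in\mathbb N$, where the sum over $m$
equals $(\nu+y)_x/(\nu)_x$. We define elements of
$(U(\bar{\mf q})\otimes U(\mf q))[[\hbar]]$ by
\begin{align}
 F_k&=\sum_{n\ge0}\frac1{n!}\Big(\sum_a\bar Y_{ka}\otimes Y_{ka}\Big)^n\,
  \Gamma_n(\nu_k;\,1\otimes K_k,\,\bar K_k\otimes1),\label{Fk}\\
 W_k&=e^{\bar\sigma_k}\otimes e^{\sigma_k},\qquad
 \sigma_k=\frac12(\nu_k+K_k)^{-1}\sum_a\epsilon_{ka}Y_{ka}^2 .\label{Wk}
\end{align}

We compute $I$ by induction on $r$, omitting the index $k=1$. Put
$t=\com{K^*,K}=\nu+K+K^*$. Since $tK=(K+1)t$, every ket $u$ with $K^*u=0$
satisfies
\begin{equation}\label{tshift}
 t\,\varphi(K)u=(\nu+K)\,\varphi(K+1)u .
\end{equation}

First consider the datum spanned by $A$ and $E$. Let $x$ denote $K$
acting on the ket, and $y$ denote $K^*$ acting on the bra. By
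(\ref{tshift}) and (\ref{fe}), the operator $K^*=t-\nu-K$, applied on the
left of $\Gamma_0(\nu;x,y)\ket\bra$, multiplies it by $y$. Proposition
\ref{crit} therefore gives
\begin{equation}\label{half}
 I=\Gamma_0(\nu;x,y)\ket\bra .
\end{equation}

For general $\mf s$, condition (H$'$) holds with $\mf w=\mf w_1$. We have
$\mf g'=\langle A,E\rangle\oplus\mf s'$, where $\mf s'$ is the part of
(\ref{roots}) with indices $k>1$, and the two summands commute. Put
$\mf q'=\mf q\cap\mf s'$. By (\ref{coc}), $\kappa'(E,\mf s')=0$, and then
$\kappa'(K,\mf q')=0$ gives $\kappa'(A,\mf s')=0$. So $I'$ is the tensor
product of (\ref{half}) and the element of $\mf s'$.

For $Y=T-iJT$ with real $T\in\mf s_{(\alpha_1-\alpha_l)/2}$ we have
$[2iE_l,Y]=Y-\bar Y$, and $E_l$ commutes with the other basis vectors.
Thus $\kappa'(K^*,K)=\nu$ and
\[
 \kappa'(K_l^*,K_l)=\kappa(K_l^*,K_l)-\tfrac12d_{1l}\qquad(l>1).
\]
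Consequently the numbers (\ref{nu}) for $(\mf s',\mf q',\kappa')$ are
$\nu_2,\dots,\nu_r$.

Next we evaluate $\Theta$. By (\ref{YY}), $R_{ab}=\delta_{ab}t$. We have
$\theta(K)=K$, and for $X\in\mf q'$
\[
 \theta(X)=X+\tfrac12B_X\,t^{-1},\qquad B_X=\sum_aY_a[X,Y_a^*]_+ .
\]
The vectors $L_a=Y_a^*+\epsilon_aY_a$ span the sum of
$\mf s_{\alpha_1/2}\cap\bar{\mf q}$ and all
$\mf s_{(\alpha_1+\alpha_l)/2}$. By (\ref{roots}) this space is stable
under $\mf s'$. Write $[X,Y_b]=\sum_am_{ab}Y_a$. From
$[L_a,Y_b]=2i\delta_{ab}E$ and $[X,E]=0$ we get
$[X,L_a]=-\sum_bm_{ab}L_b$. Hence
\[
 [X,Y_a^*]_+=-\sum_bm_{ab}\epsilon_bY_b-\epsilon_a[X,Y_a],
 \qquad B_X=\Big[\sum_a\epsilon_aY_a^2,\,X\Big].
\]
Any quadratic polynomial $B$ homogeneous in the $Y_a$ satisfies
$BK=(K+1)B$. Therefore $[\sigma,X]=\frac12(\nu+K)^{-1}B_X$ commutes with
$\sigma$, and
\[
 e^\sigma Xe^{-\sigma}=X+\tfrac12B_X(\nu+K-1)^{-1}.
\]
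The kets $u=\theta(P)\ket$ with $P\in U(\mf q')$ satisfy $K^*u=0$ by
(S2). So $t^{-1}u=(\nu+K-1)^{-1}u$ by (\ref{tshift}). Induction on the
degree of $P$ now gives
\begin{equation}\label{inner}
 \theta(P)\ket=e^\sigma Pe^{-\sigma}\ket .
\end{equation}

Finally, by (\ref{tshift}) and (\ref{fe}), the factor $t^{-n}$ in
(\ref{gauss}) turns $\Gamma_0$ into $\Gamma_n$. Let $\mathcal F$ and
$\mathcal F'$ be the bidifferential operators (\ref{Istar}) of $\mf s$
and $\mf s'$. Proposition \ref{first} and (\ref{inner}) show that
$\mathcal F=F_1W_1\mathcal F'W_1^{-1}$. Iterating, we arrive at the
following theorem.

\begin{thm}\label{domain}
On a bounded domain with a homogeneous K\"ahler metric, the star product
with separation of variables is $f*g=m(\mathcal F(f\otimes g))$, where
$m$ is pointwise multiplication and
\begin{equation}\label{twist}
 \mathcal F=F_1W_1F_2W_2\cdots F_rW_r\,(W_1W_2\cdots W_r)^{-1}.
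\end{equation}
The factors are given by {\rm(\ref{Fk})} and {\rm(\ref{Wk})} with
$\nu_k=\gamma_k/\hbar-\frac12\sum_{j<k}d_{jk}$, and $\mf s$ acts by left
invariant vector fields on $S$. The same formula holds in the presence of
an invariant $\omega_1$, with $\nu_k$ as in {\rm(\ref{nu})}.
\end{thm}

The space $\mathbb CH^N$ of \cite{SSU} is the case $r=1$, $\gamma_1=1$,
in which $\mathcal F=F_1$.

Formula (\ref{twist}) allows us to sum the series in $\hbar$. Let
$\mathcal P$ be the span of the matrix coefficients
$s\mapsto\ell(\pi(s)v)$ of the following kind: $\pi$ is a finite
dimensional representation of $S$ in which the $A_k$ are diagonalizable
with eigenvalues in $\frac12\mathbb Z$, and $v$ is a joint eigenvector
with integer eigenvalues. This is an algebra. It contains the polynomials
in the coordinates of the Siegel domain realization and their conjugates.
Indeed, $S$ acts there by affine maps, and the base point is a sum of
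vectors of weights $\alpha_k$ \cite{PS}.

Apply $\mathcal F$ to a tensor $v\otimes v'$ of two such vectors. The
$Y_{ka}$ act nilpotently. The element $K_k=-e^{i\ad E_k}A_k$ is
diagonalizable, with integer eigenvalues on vectors of integer
$A_k$-weight, and so is $\bar K_k$. Each $W_l$ preserves weights modulo
integers in both tensor factors, and $F_l$ commutes with $A_k$ for $l>k$.
Hence, when $F_k$ or $W_k^{\pm1}$ is applied, both tensor factors have
integer $A_k$-weights. For integers $x,y$, equation (\ref{fe}) shows that
$\Gamma_n(\nu;x,y)$ is rational in $\nu$ with integer poles. Also, each
$F_k$ preserves the total weight modulo integers, so the result is again
a combination of elements of $\mathcal P$. Associativity is then an
identity between rational functions. We have proved:

\begin{thm}\label{rational}
For $f,g\in\mathcal P$, the series $f*g$ converges for small $\hbar$ to a
rational function of $\hbar$ with values in $\mathcal P$. It defines an
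associative product on $\mathcal P$ for every complex $\hbar\ne0$ such
that
\[
 \frac{\gamma_k}\hbar-\frac12\sum_{j<k}d_{jk}\notin\mathbb Z
 \qquad(k=1,\dots,r).
\]
\end{thm}

\section{The case of reductive groups}\label{red}

The formula of this section is known \cite{AL,Ost,Schm}. We derive it in
our notation. Consider a datum on a reductive algebra $\mf m$ in which
$\mf p$ and $\bar{\mf p}$ are opposite parabolic subalgebras and
$\kappa=\lambda([\cdot,\cdot])$, with $\lambda=\lambda_0/\hbar+\lambda_1$.
Take a Cartan subalgebra of $\mf l$ and an invariant nondegenerate form
$(\ ,\ )$. Choose positive roots $\beta$ and root vectors with
$X_\beta\in\bar{\mf p}$ and $(X_\beta,X_{-\beta})=1$. Let $\rho$ be half
the sum of the positive roots.

The operators $X+\lambda(X)$ make the kets a module of highest weight
$\lambda$. The Casimir element shows that
$\sum_{\beta>0}X_{-\beta}X_\beta$ acts on weight $\lambda-\tau$ by
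\[
 C(\tau)=(\lambda+\rho,\tau)-\tfrac12(\tau,\tau).
\]
Let $I_\tau$ be the part of $I$ whose kets have this weight. By
(\ref{Icomm}), $I_0=\ket\bra$ and
$C(\tau)I_\tau=\sum_{\beta>0}X_{-\beta}I_{\tau-\beta}X_\beta$. Therefore
\begin{equation}\label{path}
 I=\sum_{n\ge0}\ \sum_{\beta_1,\dots,\beta_n>0}
 \frac{X_{-\beta_n}\cdots X_{-\beta_1}\ket\bra X_{\beta_1}\cdots X_{\beta_n}}
 {\prod_{j=1}^nC(\beta_1+\cdots+\beta_j)},
\end{equation}
where $\beta_1$ is not a root of $\mf l$.

This assumes that $(\lambda_0,\beta_1+\cdots+\beta_j)\ne0$ in every term,
so that the $n$-th term is of order $\hbar^n$. Otherwise, replace
$\lambda_0$ by $\lambda_0+\varepsilon\lambda'$, where $\lambda'$ is the
sum of the positive roots which are not roots of $\mf l$. The assumption
then holds for all but countably many $\varepsilon$. Each coefficient of
(\ref{path}) in $\hbar$ is rational in $\varepsilon$, and it is regular at
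$\varepsilon=0$ by Theorem \ref{kar}. We understand (\ref{path}) as its
value there.

For $\mathbb CP^N$, the sum of $X_{-\beta}X_\beta$ over the positive roots
outside $\mf l$ acts in degree $n$ by $n(1/\hbar-n+1)$. The same argument
then gives the coefficients
$\Gamma(1-n+1/\hbar)/\big(n!\,\Gamma(1+1/\hbar)\big)$ of \cite{SSU}.

\section{The case of general homogeneous K\"ahler manifolds}\label{gen}

A homogeneous K\"ahler manifold is in general not a K\"ahler product of a
flat space and the spaces treated so far. We use the following theorem of
Dorfmeister and Nakajima \cite{DN}. Part (c) is the geometric form
\cite{VGPS} of their statement that $\mf h$ is a $j$-algebra.

\begin{thm}\label{DN}
A homogeneous K\"ahler manifold has an effective transitive group of
holomorphic isometries whose Lie algebra has the following properties.
\begin{itemize}
\item[\rm(a)] For real $X\in\rad\mf g$, the eigenvalues of $\ad X$ are
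real.
\item[\rm(b)] $\mf g=\mf h\oplus\mf w_0$, where $\mf w_0$ is an abelian
ideal and $\mf h\supset\mf l$ is a subalgebra. Their tangent spaces at $o$
are $J$-invariant and orthogonal.
\item[\rm(c)] The simply connected homogeneous space of $(\mf h,\mf l)$ is
an equivariant holomorphic fibre bundle over a homogeneous bounded domain
$D$. Its fibre is a flag manifold.
\end{itemize}
\end{thm}

We also use two classical facts about $D$. The group
$\mathrm{Aut}(D)^0$ has trivial centre, and its isotropy groups are its
maximal compact subgroups \cite{Kan}. The Bergman K\"ahler form, pulled
back to $\mf h$, is $\omega_B=\psi([\cdot,\cdot])$ for a real linear form
$\psi$ \cite{Kos}.

By (b), condition (H) holds with $\mf w=\mf w_0$ and $\mf r=0$. This
reduces the problem to a datum on $\mf h$. We reduce it further in four
steps.

\paragraph{Step 1. A solvable subalgebra.}
Let $\mf k\subset\mf h$ be the isotropy algebra of the image of $o$ in
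$D$. It acts on the fibre through a compact semisimple algebra, with
kernel contained in $\mf l$. Hence $\mf k$ generates a relatively compact
group of automorphisms of $\mf g$, and $\mf l$ has full rank in $\mf k$.

Let $\mf s$ be the sum of $\rad\mf h$ and the solvable part of an Iwasawa
decomposition of a Levi subalgebra of $\mf h$. By (a), it has real
eigenvalues on $\mf g$. An element of $\mf s\cap\mf k$ is therefore
central in $\mf g$. It then lies in $\mf l$, and is zero by
effectiveness. The remaining Iwasawa factor has relatively compact image
in the linear group $\mathrm{Aut}(D)^0$, so it fixes a point of $D$. Thus
the group of $\mf s$ is transitive on $D$. Consequently
$\mf h=\mf s\oplus\mf k$, and $\mf s$ has the structure (\ref{roots}).

For $X\in\bar{\mf q}$, the field $\xi'_X$ is tangent to the fibre. By
Borel's fixed point theorem these fields have a common zero there. We move
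$o$ to this zero, so that $\mf q\subset\mf p$.

Both $\omega_0|_{\mf s}$ and $\omega_B|_{\mf s}$ are now $J$-invariant
cocycles. Any such cocycle $\Omega$ satisfies
\begin{equation}\label{orth}
 \Omega(\mf a,\mf w_k)=0,\qquad \Omega(A_l,E_k)=0\quad(l\ne k).
\end{equation}
Indeed, $\Omega(A_k,X)=\Omega(E_k,JX)=0$ for $X\in\mf w_k$ by (\ref{coc}).
The rest follows from $\Omega(A_l,[A_k,X])=\Omega(A_k,[A_l,X])$.

\paragraph{Step 2. A grading.}
Let $\mf u=[\mf h,\rad\mf h]$ and
\[
 \Lambda=\{k\mid E_k\in\rad\mf h\},\qquad
 A=\sum_{k\in\Lambda}A_k,\qquad E=\sum_{k\in\Lambda}E_k .
\]
The ideal $\mf u\subset\mf s$ consists of $\ad$-nilpotent elements, so it
is spanned by root vectors. It contains $E_k$ exactly when $k\in\Lambda$.
By (\ref{orth}), $\psi(X)=\omega_B(A,X)$ for $X\in\mf u$. In other words,
$E$ represents $\psi|_{\mf u}$ in the Bergman metric. Since $\mf k$
preserves $\mf u$, $\psi$ and this metric, $[\mf k,E]=0$.

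As $E=JA$, it follows that $A$ normalizes $\mf k$. By complete
reducibility, $\ad A|_{\mf k}$ is an inner derivation, hence semisimple
with imaginary eigenvalues. Its eigenvalues are also real, so
$[A,\mf k]=0$.

Suppose that $k<l$, $l\in\Lambda$, and that
$T\in\mf s_{(\alpha_k-\alpha_l)/2}$ is real and nonzero. Then
$[T,[T,E_l]]=[T,JT]$ is a nonzero multiple of $E_k$ lying in $\mf u$, so
$k\in\Lambda$. Thus $\ad A$ has no negative eigenvalue, and
\[
 \mf h=\mf h_0\oplus\mf h_{1/2}\oplus\mf r,\qquad
 \mf h_0=\mf b\oplus\mf s''\oplus\mf k .
\]
Here $\mf r=\mf h_1$ is the sum of the $\mf s_{(\alpha_k+\alpha_l)/2}$
with $k,l\in\Lambda$, $\mf b=J\mf r$, and $\mf s''$ is the part of
(\ref{roots}) with all indices outside $\Lambda$. We have
$\mf p\cap\mf r=\mf q\cap\mf r=0$, so (H$'$) holds.

Proposition \ref{first} now reduces the problem to
$\mf h_0\oplus\mf r$. From here on, $\mf p$ and $\kappa$ refer to this
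datum, the shift (\ref{shift}) having been made for $\mf w_0$ and for
$\mf h_{1/2}$. The subalgebra $\mf t=\mf b\oplus\mf r$ again has the
structure (\ref{roots}), so (\ref{twist}) applies to it.

\paragraph{Step 3. A reductive subalgebra.}
For $U\in\mf r$ put
$\eta(U)=\hbar\kappa(A,U)=\eta_0(U)+\hbar\eta_1(U)$. By (\ref{coc}),
\begin{equation}\label{eta}
 \hbar\kappa(X,U)=\eta([X,U]),\qquad X\in\mf h_0,\ U\in\mf r .
\end{equation}
Let $\mf m\supset\mf l$ be the stabilizer of $\eta_0$ in $\mf h_0$. Since
$c$ pairs $\mf b=J\mf r$ nondegenerately with $\mf r$, we have
$\mf h_0=\mf b\oplus\mf m$. The kernel of $c|_{\mf m}$ is $\mf l$: if $X$
lies in it, choose $U\in\mf r$ with $c(X+U,\mf b)=0$; then $X+U\in\mf l$,
so $U=0$.

By (\ref{orth}), both $i\eta_0$ and $\psi$ are positive on the $E_k$,
$k\in\Lambda$, and vanish on the other root spaces in $\mf r$. So $\mf m$
is conjugate under $\exp\mf a$ to the stabilizer of $\psi|_{\mf r}$, which
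is $\mf s''\oplus\mf k$. In particular $\tr(\ad X|_{\mf r})=0$ for
$X\in\mf m$.

Let $\mf z\supset\mf s''$ be the centralizer of $\mf r$ in $\mf h_0$. It
is an ideal of $\mf h_0$. Its radical lies in $\rad\mf h$, hence in
$\mf s\cap\mf z=\mf s''$. A nonzero ideal of $\mf s''$ contains a root
vector, and therefore some $E_k$ with $k\notin\Lambda$. By the definition
of $\Lambda$, the algebra $\mf z$ must be semisimple. Since
$\mf m/\mf z\cong\mf k/(\mf k\cap\mf z)$, the algebra $\mf m$ is
reductive.

The algebra $\mf l/(\mf l\cap\mf z)$ has the same rank as this compact
quotient, so its image in $\mf m/\mf z$ contains the centre. Thus
$\mf m=\mf l+[\mf m,\mf m]$. The centre of $\mf m$ is $c$-orthogonal to
both summands, so it lies in $\mf l$. By Whitehead's lemma,
$\kappa|_{\mf m}=\lambda([\cdot,\cdot])$. View $\lambda_0$ as an element
of $[\mf m,\mf m]$. Its centralizer is $\mf l$, so $i\lambda_0$ is a real
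element of $\mf l$ and is semisimple. Hence $\mf l$ is a Levi subalgebra
containing a compact Cartan subalgebra of $\mf m$, and
$\mf m=\mf l+[\mf l,\mf m]$. The linear form $\eta([\,\cdot\,,E])$ is
$\mf l$-invariant and vanishes on $\mf l$, so
\begin{equation}\label{van}
 \eta([X,E])=0,\qquad X\in\mf m .
\end{equation}

The subalgebra $\mf p$ is stable under $\ad(-A+iE)$ and meets $\mf r$
trivially, so it lies in the kernel of this map. Thus
\[
 \mf p=\{X-i[X,E]\mid X\in\mf p_0\}
\]
for a subalgebra $\mf p_0$ of $\mf h_0$ containing $\mf b$. By
(\ref{eta}), the vanishing of $\kappa$ on $\mf p\times\mf p$ means that
\begin{equation}\label{p0}
 \hbar\kappa(X,X')=i\eta([[X,X'],E]),\qquad X,X'\in\mf p_0 .
\end{equation}
Put $\mf p_{\mf m}=\mf p_0\cap\mf m$, so that
$\mf p_0=\mf b\oplus\mf p_{\mf m}$. Then
$\mf p_{\mf m}+\bar{\mf p}_{\mf m}=\mf m$, and $\kappa$ vanishes on
$\mf p_{\mf m}\times\mf p_{\mf m}$ by (\ref{van}) and (\ref{p0}). It
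follows that $\mf p_{\mf m}\cap\bar{\mf p}_{\mf m}=\mf l$. Conjugation
changes the sign of each root, so these subalgebras are opposite
parabolics. Thus $(\mf m,\mf p_{\mf m},\kappa|_{\mf m})$ is a datum of the
kind treated in Section \ref{red}.

\paragraph{Step 4. Separation of $\mf t$ and $\mf m$.}
We look for a substitution from the direct sum of the data $\mf t$ and
$\mf m$ which is the identity on $\mf t$. For $U\in\mf r$ put
$\zeta(U)=\hbar U+\eta(U)$. These operators commute, and we regard $\zeta$
as a point of $\mf r^*$ formally close to $\eta_0$. By (\ref{eta}),
\begin{equation}\label{zeta}
 \com{X,\zeta(U)}=\zeta([X,U]),\qquad X\in\mf h_0 .
\end{equation}
There is a unique formal series $B=B(\zeta)\in\mf b$ with $B(\eta_0)=0$
and
\[
 \zeta=\eta_0\circ e^{-\ad B}.
\]
Thus $e^B$ is the triangular (Cholesky) factor of $\zeta$. The sum of
$\mf h_0$ and the scalars is a Lie algebra under $\com{\ ,\ }$. For
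$X\in\mf m$ we expand in this Lie algebra, treating $\zeta$ as a
parameter:
\begin{equation}\label{mackey}
 \theta(X)=\exp\big(\com{B,\,\cdot\,}\big)X
 =\varphi_a(\zeta)X_a+\varphi_0(\zeta).
\end{equation}
Here $X_a$ is a basis of $\mf h_0$, and the last expression is read as an
element of $\mathcal A$.

Since $e^{\ad B}X$ stabilizes $\zeta$, we have
\begin{equation}\label{stab}
 \varphi_a\,\zeta([X_a,U])=0,\qquad U\in\mf r .
\end{equation}
So $\theta(X)$ commutes with $\mf r$ and with all functions of $\zeta$.
The terms of $\com{\theta(X),\theta(X')}$ containing derivatives of the
coefficients therefore vanish, and what remains is
$\theta([X,X'])+\kappa(X,X')$.

Let $Z\in\mf b$. By (\ref{zeta}), $\com{Z,\cdot}$ acts on functions of
$\zeta$ as the derivative at $s=0$ along $e^B\mapsto e^{-sZ}e^B$. Its
effect on the coefficients in (\ref{mackey}) cancels
$\varphi_a\com{Z,X_a}$. So $\theta(X)$ commutes with $\mf b$ as well, and
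(S2) holds on all kets.

The same calculation applies with the coefficients written on the right.
Hence the function $\com{X_a,\varphi_a}$ commutes with $\mf b$ and is
constant. Its value at $\zeta=\eta_0$ is the trace of $\ad X$ on
$\mf h_0/\mf m\cong\mf r^*$, which is zero. The ordering in
(\ref{mackey}) is therefore irrelevant, and $\theta(X)^*=\theta(X^*)$.

Now let $X\in\bar{\mf p}_{\mf m}$. Since $\mf b\subset\bar{\mf p}_0$, we
may take the $X_a$ in $\bar{\mf p}_0$. By the conjugate of (\ref{p0}), the
map $X'+s\mapsto s+i\eta([X',E])/\hbar$ is a character of the sum of
$\bar{\mf p}_0$ and the scalars. It is invariant under
$\exp\com{B,\cdot}$ and vanishes on $X$ by (\ref{van}). Hence
$\hbar\varphi_0=-i\varphi_a\eta([X_a,E])$. Combining this with
(\ref{stab}) for $U=E$, we find
\begin{equation}\label{mackey2}
 \theta(X)=\varphi_a(\zeta)\big(X_a+i[X_a,E]\big),
 \qquad\text{where } e^{\ad B}X=\varphi_aX_a .
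\end{equation}
The elements in parentheses lie in $\bar{\mf p}$, so taking adjoints gives
(S1). Moreover the symbol of $\theta(X)$ agrees to first order with that
of $X+i[X,E]$. These elements, together with $\bar{\mf q}\cap\mf t$, span
$\bar{\mf p}$. By (\ref{Tcomm}) and Proposition \ref{crit}, the element of
$\mf h_0\oplus\mf r$ is $\Theta(I_{\mf t}\otimes I_{\mf m})$.

Putting the reductions together, we obtain our main result.

\begin{thm}\label{main}
Let $M$ be any homogeneous K\"ahler manifold. Its star product with
separation of variables is given by {\rm(\ref{Istar})} with
\begin{equation}\label{final}
 I=\mathcal G_{\mf w_0}\,\mathcal G_{\mf h_{1/2}}\,
 \Theta\big(I_{\mf t}\otimes I_{\mf m}\big).
\end{equation}
Here $I_{\mf t}$ is given by the product {\rm(\ref{twist})} and
$I_{\mf m}$ by the sum {\rm(\ref{path})}, both for the restriction of the
cocycle
\[
 \kappa(X,X')=\frac1\hbar\,c(X,X')-\frac12\tr\,[X,X']_{++},
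\]
with the trace taken over $\mf w_0^+\oplus\mf h_{1/2}^+$. The map $\Theta$
is {\rm(\ref{Theta})} for the substitution which is the identity on
$\mf t$ and is {\rm(\ref{mackey})} on $\mf m$. The maps $\mathcal G$ are
given by {\rm(\ref{theta})} and {\rm(\ref{gauss})}.
\end{thm}

\section{Summary and discussion}\label{sum}

We have expressed the star product with separation of variables on every
homogeneous K\"ahler manifold through the two series (\ref{Fk}) and
(\ref{path}) and finitely many substitutions. Apart from the Lie algebra
and the metric at one point, (\ref{final}) uses only the inverses of two
finite matrices and one triangular factorization. No equation has to be
solved order by order in $\hbar$.

We end with three remarks. First, the star product is local. So
(\ref{final}) also applies to every K\"ahler manifold locally isomorphic
to a homogeneous one, and in particular to all locally symmetric K\"ahler
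manifolds, for which recursion relations were given in \cite{SSU,HS}.

Second, associativity of a left invariant product is the cocycle equation
for its bidifferential operator. Hence (\ref{twist}) is a closed formula
for a Drinfel'd twist of Wick type on $\mf s$, of the kind constructed
recursively in \cite{ESW}.

Third, our result for bounded domains is stronger than the general one.
Formula (\ref{twist}) is already written in invariant vector fields. In
(\ref{final}) the power series in $\hbar U$, $U\in\mf r$, must still be
applied to kets and bras by (\ref{act}), which is a finite computation at
each order. We have proved rationality in $\hbar$ only for bounded
domains.

\section*{Appendix}

We illustrate Theorem \ref{domain} on the domain of complex symmetric
$2\times2$ matrices $z$ with $y=\operatorname{Im}z>0$. Take $o=i1$ and
\[
 \Phi=-\gamma_1\ln(\det y/y_{22})-\gamma_2\ln y_{22}.
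\]
Then $r=2$, $d_{12}=1$, $\nu_1=\gamma_1/\hbar$ and
$\nu_2=\gamma_2/\hbar-\frac12$. The algebra $\mf q$ has a basis
$K_1,K_2,Y$ with $[K_1,Y]=-Y/2$ and $[K_2,Y]=Y/2$, and
\[
 \mathcal F=F_1W_1F_2W_1^{-1},\qquad
 \sigma_1=\tfrac12(\nu_1+K_1)^{-1}Y^2 .
\]

Let $Z=(z-i)(z+i)^{-1}$. For $P\in U(\mf q)$, the value of $P(1-Z)$ at $o$
is $P(e_1+e_2)$. Here $e_1,e_2$ are the diagonal matrix units, and $\mf q$
acts on symmetric matrices with
\[
 K_ke_l=\delta_{kl}e_l,\qquad Ye_2=0,\qquad Y^2e_1=e_2,
\]
the matrix $Ye_1$ being off-diagonal. Applying $\mathcal F$ to
$(e_1+e_2)\otimes(e_1+e_2)$ gives
\[
 (\bar Z_{11}*Z_{11})(o)=\frac1{\nu_1},\qquad
 (\bar Z_{22}*Z_{22})(o)
 =\frac1{\nu_2}\Big(1-\frac1{2\nu_1}\Big)^2+\frac1{2\nu_1^2}.
\]
When $\gamma_1=\gamma_2$, exchanging the indices $1$ and $2$ is an
isometry, so the two values must agree. They do, because then
$\nu_2=\nu_1-\frac12$.

\end{document}
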